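\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}[1]{\partial_{x_{#1}}}

\title[Weakly chordal graphic arrangements]{Projective dimension of weakly
chordal graphic arrangements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

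\begin{abstract}
Every simple graph selects a subarrangement of the braid arrangement. Abe,
K\"uhne, M\"ucksch and M\"uhlherr showed that its derivation module has
projective dimension at most one exactly when the graph is weakly chordal. We
give a short proof of their theorem over an arbitrary field. It assumes only
basic facts on graded free resolutions, and the graph theory it needs is proved
as well. In one direction we add edges at two-pairs, where one explicit
derivation supplies the induction step. In the other we exclude antiholes by a
linear syzygy, without determining generators or relations of their derivation
modules.
\end{abstract}

\maketitle

\section{Introduction}

How much of the structure of the derivation module $D(\A)$ of a hyperplane
arrangement $\A$ can be read off from combinatorial data? Even for freeness this
is a hard question, and complete answers are mostly confined to special
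families. One of these families comes from graphs.

\begin{definition}
Let $\KK$ be a field and $G=(\V,E)$ a simple graph on $\V=\{1,\dots,\ell\}$. The
\emph{graphic arrangement} $\A(G)$ in $\KK^\ell$ consists of the hyperplanes
$\ker(x_i-x_j)$ with $\{i,j\}\in E$. We abbreviate $D(\A(G))$ to $D(G)$.
\end{definition}

By work of Stanley \cite{Sta} and of Edelman and Reiner \cite{ER}, the module
$D(G)$ is free precisely when $G$ is \emph{chordal}, that is, has no induced
cycle on four or more vertices. Kung and Schenck \cite{KS} bounded the projective
dimension of $D(G)$ from below in terms of induced cycles, and observed that
these cycles do not determine it. The class that governs projective dimension one
is due to Hayward \cite{Hay85}.

\begin{definition}
A graph $G$ is \emph{weakly chordal} if neither $G$ nor its complement $G^C$ has
an induced cycle on five or more vertices.
\end{definition}

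Our purpose is to give a simpler proof of the following theorem of Abe, K\"uhne,
M\"ucksch and M\"uhlherr, who stated it for $\KK=\mathbb{Q}$.

\begin{theorem}[\cite{AKMM}]\label{thm:main}
A graph $G$ satisfies $\pd D(G)\le 1$ if and only if it is weakly chordal. If $G$
is weakly chordal but not chordal, then $\pd D(G)=1$.
\end{theorem}

The proof in \cite{AKMM} has two substantial parts, and we replace both.

For the upper bound, edges are added there one at a time, in an order obtained
from Hayward's generation theorem \cite{Hay96}. Each step needs a certain map to
be onto, which is deduced from a general surjectivity theorem of Abe. We keep the
induction on edges, but always join the two vertices of a \emph{two-pair}. The
map is then onto because a preimage of the generator can be written down.

The converse rests on the inequality $\pd D(C_\ell^C)\ge2$ for the complement of
a long cycle. In \cite{AKMM} it is obtained by finding generators of this module,
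then all their relations, and then all second syzygies. We pass instead to the
quotient by the derivation module of the braid arrangement. There a single
identity in the lowest degrees rules out a resolution of length one. A few more
lines give the exact value $2$. We do not reprove the explicit minimal resolution
of \cite{AKMM}, which Theorem~\ref{thm:main} does not need.

Several ingredients are borrowed. The two facts on two-pairs are due to Hayward,
Ho\`ang and Maffray \cite{HHM} and to Spinrad and Sritharan \cite{SS}. Nguyen and
Vu \cite{NV} used two-pairs for a similar induction on edge ideals. The preimage
mentioned above is one of M\"uhlherr's separator-based derivations \cite{Mue},
which for chordal graphs go back to Suyama and Tsujie \cite{ST}, and our
Proposition~\ref{prop:B} specializes arguments from \cite[Sect.~3]{Mue}. The
derivations $\varphi_i$ and $\psi_i$ of Section~\ref{sec:antiholes}, and the
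syzygy with coefficients $x_i-x_{i+1}$, appear in \cite{AKMM}. What is new is the
way these are combined in Sections~\ref{sec:wc} and~\ref{sec:antiholes}.
Recently, Abe and Murai \cite{AM} expressed $\pd D(G)$ through the homology of
links in a simplicial poset. They combine their formula with
Theorem~\ref{thm:main} to characterize weakly chordal graphs topologically. We do
not use their results.

Sections~\ref{sec:graphs} and~\ref{sec:arr} contain the preliminaries on graphs
and on arrangements, all with proofs. Section~\ref{sec:wc} establishes the upper
bound. Section~\ref{sec:antiholes} treats antiholes and completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:open} closes with a question.

\section{Preliminaries -- Graph Theory}\label{sec:graphs}

We write $G[W]$ for the subgraph induced on $W\subseteq\V$, and $G+uv$ for $G$
with the edge $\{u,v\}$ added. The complete graph and the cycle on
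$\{1,\dots,k\}$ are $K_k$ and $C_k$, where $i$ is adjacent in $C_k$ to $i\pm1$
modulo $k$. For $k\ge5$ we call $C_k$ a \emph{hole} and $C_k^C$ an
\emph{antihole}. Note that $C_5^C\cong C_5$.

\begin{definition}
Two distinct non-adjacent vertices $u,v$ form a \emph{two-pair} if every path
from $u$ to $v$ contains a common neighbor of $u$ and $v$.
\end{definition}

In particular, vertices in different components form a two-pair. The proof of the
next result is a condensed form of an argument of Maffray, Trotignon and
Vu\v{s}kovi\'c, see \cite{TV}.

\begin{theorem}[\cite{HHM}]\label{thm:twopair}
Every weakly chordal graph $G$ that is not complete has a two-pair.
\end{theorem}

\begin{proof}
We use induction on $|\V|$. If $G$ is a disjoint union of complete graphs, take
two vertices in different components. Otherwise $G$ has an induced path on three
vertices. Its middle vertex shows that there is a non-empty set $Y\subseteq\V$
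such that $G^C[Y]$ is connected and the set $X$ of vertices adjacent to all of
$Y$ is not a clique. Choose $Y$ maximal. By induction, $G[X]$ has a two-pair
$\{u,v\}$.

Suppose that $\{u,v\}$ is not a two-pair of $G$, and take a shortest path from
$u$ to $v$ that contains no common neighbor of them. This path is induced, avoids
$Y$, and does not stay in $X$. So it has a subpath $a,p_1,\dots,p_k,b$ with
$k\ge1$, with $a,b\in X$ non-adjacent, and with all $p_i\notin X\cup Y$. In
$G^C$, every $p_i$ has a neighbor in $Y$, while $a$ and $b$ have none.

If $k=1$, then $Y\cup\{p_1\}$ contradicts the maximality of $Y$. So $k\ge2$. Let
$p_1,y_1,\dots,y_m,p_2$ be a shortest path in $G^C[Y\cup\{p_1,p_2\}]$ from $p_1$
to $p_2$. Here $m\ge1$, and there are three cases.
\begin{itemize}
\item If $m=1$, then $y_1$ is adjacent in $G$ to $a$ and $b$, but not to $p_1$ or
$p_2$. Together with the part of the path from $a$ to the next neighbor of $y_1$,
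it induces a hole in $G$.
\item If $m\ge2$ and $k=2$, then $p_1,y_1,\dots,y_m,p_2,a,b$ induce a hole in
$G^C$.
\item If $m\ge2$ and $k\ge3$, then $p_1,y_1,\dots,y_m,p_2,b$ induce a hole in
$G^C$.
\end{itemize}
Each case contradicts weak chordality.
\end{proof}

\begin{lemma}[\cite{SS}]\label{lem:add}
If $\{u,v\}$ is a two-pair of a weakly chordal graph $G$, then $G+uv$ is weakly
chordal.
\end{lemma}

\begin{proof}
An induced hole or antihole of $G+uv$ must contain the edge $\{u,v\}$. We find in
it another path from $u$ to $v$ without a common neighbor of $u$ and $v$, which
is a contradiction. In a hole, take the rest of the cycle. In $C_k^C$ with
$k\ge6$, we may assume by symmetry that $u=1$ and $v=j$ with $3\le j\le k-2$.
Take the path $1,4,k,3$ if $j=3$, and the path $1,j+1,2,j$ if $j\ge4$.
\end{proof}

\section{Preliminaries -- Hyperplane Arrangements}\label{sec:arr}

Let $S=\KK[x_1,\dots,x_\ell]$. The derivation module of $\A(G)$ is
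\[
D(G)=\Bigl\{\theta\in\bigoplus_{i=1}^\ell S\dd{i}\ \Bigm|\
\theta(x_i-x_j)\in(x_i-x_j)S\ \text{ for all }\{i,j\}\in E\Bigr\},
\]
see \cite[Ch.~4]{OT}. It is graded by the degree of the coefficients and contains
$D(K_\ell)$. For a polynomial $p\in S[z]$, the difference $p(x_i)-p(x_j)$ is
divisible by $x_i-x_j$. Hence
\[
\theta_p:=\sum_{i=1}^\ell p(x_i)\dd{i}\in D(K_\ell).
\]

\begin{lemma}[\cite{Sai}]\label{lem:complete}
The module $D(K_\ell)$ is free.
\end{lemma}

\begin{proof}
Let $q_k=\prod_{j<k}(z-x_j)$ for $1\le k\le\ell$. The first non-zero coefficient
of $\theta_{q_k}$ is the $k$-th one, $q_k(x_k)$, so the $\theta_{q_k}$ are
linearly independent. If the first $k-1$ coefficients of $\theta\in D(K_\ell)$
vanish, then the $k$-th is divisible by every $x_k-x_j$ with $j<k$. It can
therefore be cleared by subtracting a multiple of $\theta_{q_k}$. Thus the
$\theta_{q_k}$ generate $D(K_\ell)$.
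\end{proof}

\subsection{Projective dimension}

We use three textbook facts \cite{Eis}. Projective dimension is the length of a
minimal free resolution. The quotient of $S$ by $r$ independent linear forms has
projective dimension $r$. For an exact sequence $0\to L\to M\to N\to0$ we have
\[
\pd M\le\max(\pd L,\pd N)\quad\text{and}\quad \pd N\le\max(\pd M,\pd L+1).
\]

The next two lemmas are well known. They are special cases of results of Terao
(see \cite[Lem.~2.1]{Yuz}) and of Rose and Terao \cite{RT}, respectively.

\begin{lemma}\label{lem:induced}
For every non-empty $W\subseteq\V$ we have $\pd D(G[W])\le\pd D(G)$.
\end{lemma}

\begin{proof}
Let $S_W=\KK[x_w\mid w\in W]$, and let $A$ be the localization of $S$ at the
prime $(x_w\mid w\in W)$. It is flat over $S$ and over $S_W$. For an edge
$\{i,j\}\not\subseteq W$, the form $x_i-x_j$ is a unit of $A$ and imposes no
condition. Hence
\[
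D(G)\otimes_SA\cong\bigl(D(G[W])\otimes_{S_W}A\bigr)\oplus A^{\ell-|W|}.
\]
The left side has projective dimension at most $\pd D(G)$. A minimal graded free
resolution of $D(G[W])$ stays exact and minimal after tensoring with $A$, so the
right side has projective dimension $\pd D(G[W])$.
\end{proof}

\begin{lemma}\label{lem:cycle}
For $\ell\ge3$ we have $\pd D(C_\ell)=\ell-3$.
\end{lemma}

\begin{proof}
Put $\alpha_i=x_i-x_{i+1}$, with indices modulo $\ell$. A derivation
$\theta\in D(C_\ell)$ is determined by $\theta(x_1)$ and the polynomials
$g_i=\theta(\alpha_i)/\alpha_i$, and the only constraint on these is
$\sum_i\alpha_ig_i=0$. So $D(C_\ell)\cong S\oplus Z$, where $Z$ is a second
syzygy module of $S/(\alpha_1,\dots,\alpha_\ell)$. This quotient has projective
dimension $\ell-1$.
\end{proof}

\subsection{Terao's polynomial \texorpdfstring{$B$}{B}}

Fix distinct non-adjacent vertices $u,v$ of $G$, and let $T$ be the set of their
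common neighbors. Consider the polynomial ring $\bar S=S/(x_u-x_v)$ and the map
\[
\rho\colon D(G)\to\bar S,\qquad\theta\mapsto\theta(x_u-x_v)\bmod(x_u-x_v).
\]
Its kernel is $D(G+uv)$. In this setting Terao's polynomial \cite[Ch.~4]{OT} is
\[
B=\prod_{t\in T}(x_u-x_t)\in\bar S.
\]
For a path $P$ from $u$ to $v$, let $\pp_P\subset\bar S$ be the prime ideal
generated by the forms $x_u-x_w$ with $w$ on $P$. The following statement serves
both directions of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:B}\leavevmode
\begin{enumerate}
\item If $\{u,v\}$ is a two-pair, then $\im\rho=B\bar S$.
\item If a path $P$ from $u$ to $v$ avoids $T$, then $\im\rho\subseteq B\pp_P$.
In particular, $\rho$ vanishes in all degrees up to $|T|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adding up $\theta(x_i-x_j)$ along the edges of any path $P$ from $u$ to $v$ gives
$\im\rho\subseteq\pp_P$. For the paths $u,t,v$ with $t\in T$, this says that the
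pairwise non-associate primes $x_u-x_t$ of $\bar S$ divide every element of
$\im\rho$. Hence $\im\rho\subseteq B\bar S$. If $P$ avoids $T$, then
$B\notin\pp_P$, so $B\bar S\cap\pp_P=B\pp_P$. This proves (2).

For (1), let $U$ be the vertex set of the component of $G[\V\setminus T]$ that
contains $u$. By assumption $v\notin U$. Put
\[
p=\prod_{t\in T}(z-x_t),\qquad\theta=\sum_{w\in U}p(x_w)\dd{w}.
\]
An edge $\{i,j\}$ that meets $U$ lies in $U\cup T$, so
$\theta(x_i-x_j)=p(x_i)-p(x_j)$. For every other edge $\theta(x_i-x_j)=0$. Thus
$\theta\in D(G)$, and $\rho(\theta)=B$.
\end{proof}

\section{Weakly chordal graphic arrangements}\label{sec:wc}

The upper bound now follows at once.

\begin{theorem}\label{thm:upper}
If $G$ is weakly chordal, then $\pd D(G)\le1$.
\end{theorem}

\begin{proof}
We use induction on the number of non-edges, starting from
Lemma~\ref{lem:complete}. If $G$ is not complete, it has a two-pair $\{u,v\}$ by
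Theorem~\ref{thm:twopair}. Proposition~\ref{prop:B}(1) gives the exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow D(G+uv)\longrightarrow D(G)\xrightarrow{\ \rho\ }B\bar S
\longrightarrow0.
\end{equation}
The left term has projective dimension at most $1$ by Lemma~\ref{lem:add} and
induction. The right term is isomorphic to $S/(x_u-x_v)$, which has projective
dimension $1$. Hence $\pd D(G)\le1$.
\end{proof}

\section{Graphic arrangements of antiholes}\label{sec:antiholes}

One lower bound is still missing.

\begin{theorem}\label{thm:antihole}
For $\ell\ge5$ we have $\pd D(C_\ell^C)\ge2$.
\end{theorem}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is not weakly chordal, it has an induced hole or antihole. Then
$\pd D(G)\ge2$ by Lemma~\ref{lem:induced}, together with Lemma~\ref{lem:cycle} or
Theorem~\ref{thm:antihole}. If $G$ is weakly chordal, then $\pd D(G)\le1$ by
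Theorem~\ref{thm:upper}. If it is moreover not chordal, it has an induced $C_4$,
and Lemmas~\ref{lem:induced} and~\ref{lem:cycle} give $\pd D(G)\ge1$.
\end{proof}

The proof of Theorem~\ref{thm:antihole} uses the following observation twice.
\begin{itemize}
\item[$(*)$] Let $N$ be a graded free $S$-module that vanishes in degrees below
$c$. If $n_1,\dots,n_\ell\in N$ have degree $c$ and $\sum_ix_in_i=0$, then all
$n_i$ are zero.
\end{itemize}
Indeed, the $n_i$ have constant coordinates in a homogeneous basis of $N$.

\begin{proof}[Proof of Theorem~\ref{thm:antihole}]
Read indices modulo $\ell$, and put
\[
G=C_\ell^C,\qquad M=D(G)/D(K_\ell),\qquad d=\ell-3,\qquad\alpha_i=x_i-x_{i+1}.
\]

\emph{Step 1: $M$ vanishes in degrees below $d$.} The non-edges of $G$ are the
pairs $\{i,i+1\}$. Such a pair has $d-1$ common neighbors, and the path
$i,\,i+2,\,i-1,\,i+1$ avoids them. By Proposition~\ref{prop:B}(2), every
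$\theta\in D(G)$ of degree below $d$ satisfies $\theta(\alpha_i)\in\alpha_iS$ for
all $i$. So $\theta\in D(K_\ell)$.

\emph{Step 2: linear relations in $M$.} The derivation
\[
\varphi_i=\prod_{j\notin\{i-1,i,i+1\}}(x_i-x_j)\,\dd{i}
\]
has degree $d$. It lies in $D(G)$, because the product runs over all neighbors of
$i$. It does not lie in $D(K_\ell)$, because $\alpha_i$ does not divide
$\varphi_i(\alpha_i)$. On the other hand, with
$p_i=\prod_{j\notin\{i,i+1\}}(z-x_j)$ we have
\begin{align*}
\psi_i:=\alpha_{i-1}\varphi_i-\alpha_{i+1}\varphi_{i+1}
&=-p_i(x_i)\dd{i}-p_i(x_{i+1})\dd{i+1}\\
&=-\theta_{p_i}\in D(K_\ell).
\end{align*}

\emph{Step 3: these relations do not fit into a free module.} Suppose that
$\pd D(G)\le1$. Since $D(K_\ell)$ is free, also $\pd M\le1$. Let
\[
0\longrightarrow R\longrightarrow F\longrightarrow M\longrightarrow0
\]
be a minimal graded free resolution, with $R\subseteq F$. By Step 1 and
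minimality, $F$ vanishes in degrees below $d$, and $R$ vanishes in degrees below
$d+1$. Lift the class of $\varphi_i$ to an element $e_i\in F$ of degree $d$. By
Step 2 we have $e_i\ne0$, and
\[
r_i:=\alpha_{i-1}e_i-\alpha_{i+1}e_{i+1}
\]
lies in $R$ and has degree $d+1$. Summing around the cycle, we get
\[
\sum_ix_i(r_i-r_{i-1})=\sum_i\alpha_ir_i
=\sum_i(\alpha_{i-1}\alpha_ie_i-\alpha_i\alpha_{i+1}e_{i+1})=0.
\]
By $(*)$ applied to $R$, all $r_i$ are equal. In particular,
\[
0=r_1-r_2=(x_\ell-x_1)e_1-(x_1-x_3)e_2+(x_3-x_4)e_3.
\]
As $\ell\ge5$, the variable $x_\ell$ occurs only in the first term. Now $(*)$
applied to $F$ gives $e_1=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The same tools also give the
exact value for antiholes.

\begin{corollary}[\cite{AKMM}]
For $\ell\ge5$ we have $\pd D(C_\ell^C)=2$.
\end{corollary}

\begin{proof}
Take $u=1$, $v=2$ and the path $P=(1,3,\ell,2)$, so that
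$\pp_P=(x_1-x_3,\,x_1-x_\ell)\bar S$. We have $\rho(\varphi_1)=(x_1-x_3)B$ and
$\rho(\varphi_2)=-(x_1-x_\ell)B$. By Proposition~\ref{prop:B}(2), it follows that
$\im\rho=B\pp_P$. The Koszul resolution $0\to\bar S\to\bar S^2\to\pp_P\to0$ shows
that this image has projective dimension at most $2$ over $S$. The kernel of
$\rho$ is the derivation module of the complement of a path, which is a weakly
chordal graph. So $\pd\ker\rho\le1$ by Theorem~\ref{thm:upper}, and
$\pd D(C_\ell^C)\le2$. Theorem~\ref{thm:antihole} gives equality.
\end{proof}

\section{Open problems}\label{sec:open}

The graded Betti numbers of $D(G)$ for weakly chordal $G$ are asked for in
\cite{AKMM}, and our induction bounds them. Complete $G$ to $K_\ell$ by joining
two-pairs one after another. Let $t_1,\dots,t_m$ be the numbers of common
neighbors of these pairs at the moment they are joined. The horseshoe lemma,
applied to the sequences \eqref{eq:seq}, yields a free resolution
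\[
0\to\bigoplus_{i=1}^mS(-t_i-1)\to
\bigoplus_{k=0}^{\ell-1}S(-k)\oplus\bigoplus_{i=1}^mS(-t_i)\to D(G)\to0.
\]
It is not minimal in general, as chordal graphs show.

\begin{problem}
Describe, in terms of the sequence of two-pairs, which summands of this
resolution cancel.
\end{problem}

\end{document}
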